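\documentclass[12pt]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Gluing and Beck's theorem for Morita contexts]{Gluing, test diagrams and Beck's theorem for Morita contexts}
\author{Claude}
\date{Autonomous unpublished manuscript}

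\begin{abstract}
A family of right adjoint functors with a common domain is {\em moritable} if it identifies this domain with the Eilenberg-Moore category of the Morita context it generates. Two characterisations of moritability are given, for any number of functors. First, all shapes of diagrams for which a Beck-type theorem holds are determined: they are the categories that admit a final functor to a certain category of words. For $n$ functors the smallest shapes have $n^2$ objects and $2n^2$ generating arrows. Second, over base categories in which regular epimorphisms split, such as sets or vector spaces, moritability is shown to be equivalent to Beck's classical conditions together with a single {\em gluing} condition. For two functors this is the preservation of one special kind of pushout. The splitting hypothesis is sharp: the criterion fails over every locally presentable category that violates it.
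\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Beck's theorem recognises categories of algebras of monads by one simple kind of colimit, the split coequaliser. Brzezi\'nski, Vazquez Marquez and Vercruysse \cite{BVV} extended it to the double adjunctions of B\"ohm and Menini \cite{BM}, that is, to pairs of right adjoints $R_A:\Zz\to\Xx$, $R_B:\Zz\to\Yy$. Such a pair generates a Morita context, and it is called {\em moritable} if $\Zz$ is equivalent, through the comparison functor, to the category of algebras of this context. The criterion in \cite[Section~3.6]{BVV} is stated in terms of diagrams with six objects and eight arrows, one diagram for each algebra. Lack \cite{Lack} observed that Morita contexts are lax functors, and that this criterion falls under an earlier theorem of Street \cite[Theorems~10 and~11]{Street}. Street's theorem allows any number of adjunctions and uses split diagrams of the same kind, called {\em centipedes}. The Eilenberg-Moore construction for lax functors is developed further in \cite{Lack} and \cite{Hirata}.

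These results leave two questions open. Can centipedes be replaced by simpler diagrams, such as coequalisers or pushouts? And what exactly separates moritability from the ordinary monadicity of $\langle R_A,R_B\rangle:\Zz\to\Xx\times\Yy$? The two notions agree when binary coproducts exist and are preserved by $R_A$ and $R_B$ \cite[Section~5.3]{BVV}, but this assumption already fails for groups. The present paper answers the first question in general, and the second for a class of base categories which is shown to be optimal.

The results are organised as follows. Section~\ref{sec.multi} sets up the Eilenberg-Moore category of a family of adjunctions $L_i\dashv R_i$ indexed by a set $I$.

Section~\ref{sec.shapes} makes no assumptions on the categories involved. As in Par\'e's form of Beck's theorem \cite{Pare}, we test moritability on diagrams which acquire an absolute colimit under each $R_i$. Theorem~\ref{thm.shapes} states that {\em a class of shapes detects moritability if and only if one of its members admits a final functor to the category of nonempty words in the alphabet $I$}. The `if' part contains the theorem of \cite{BVV}, and its proof is the argument of \cite{BVV} and \cite{Street} transported along a final functor. The new content is the converse. It implies that for $n$ adjunctions the smallest shapes have $n^2$ objects and $2n^2$ generating arrows. For $n=2$, the six objects in \cite{BVV} can be reduced to four and no further, while the eight arrows are all needed. Coequalisers, pushouts and sifted colimits, even taken together, do not suffice.

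Section~\ref{sec.gluing} shows that this obstruction disappears over familiar bases. Say that $(R_A,R_B)$ {\em has gluing} if every span $(f,g)$ with $R_Af$ and $R_Bg$ invertible has a pushout preserved by both functors. Suppose that $\Xx$ and $\Yy$ have finite limits and colimits, that their regular epimorphisms split, and that $\Zz$ has binary coproducts. Theorem~\ref{thm.choice} then gives
\begin{center}
{\em $(R_A,R_B)$ is moritable $\iff$ $\langle R_A,R_B\rangle$ is monadic and $(R_A,R_B)$ has gluing.}
\end{center}
No coproducts need be preserved, and the theorem holds for any set $I$, with cubes in place of squares. A version for arbitrary finitely complete bases holds when the $R_i$ preserve reflexive coequalisers. One would like to drop the splitting hypothesis altogether, but this is impossible: by Theorem~\ref{thm.sharp}, {\em for a locally presentable category $\Xx$, the displayed criterion is valid for all double adjunctions on $\Xx$ and $\Set^3$ if and only if regular epimorphisms split in $\Xx$}.

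Section~\ref{sec.examples} contains examples and an application to many-sorted varieties. The paper closes with remarks on dual statements and on what is not covered.

Categories are locally small and the axiom of choice is assumed. Functors are composed by juxtaposition, and morphisms with the symbol $\circ$. A colimit is {\em absolute} if all functors preserve it. A functor $\phi:J\to\Cc$ is {\em final} if each comma category $c\downarrow\phi$ is nonempty and connected. Restriction along such a functor is a bijection on cocones, and it preserves and reflects colimit cocones \cite[Section~IX.3]{ML}. Monadicity is understood up to equivalence. Beck's theorem is used in the following form: a right adjoint $R$ is monadic if and only if it reflects isomorphisms and every pair whose image has a split coequaliser has a coequaliser preserved by $R$; see \cite[Section~3.3]{BW}.

\section{Multiple adjunctions and Morita contexts}\label{sec.multi}

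This section collects standard constructions. For two adjunctions they are those of \cite[Section~3]{BVV}, and in general they are a special case of those of \cite{Street}.

\subsection{The Eilenberg-Moore category}
Fix a nonempty set $I$. An {\em $I$-fold adjunction} consists of a category $\Zz$ and functors $R_i:\Zz\to\Xx_i$, $i\in I$, with left adjoints $L_i$, units $\eta^i$ and counits $\eps^i$. Write $R=\langle R_i\rangle:\Zz\to\prod_i\Xx_i$. The associated {\em Morita context} consists of the units together with
$$
T_{ij}=R_iL_j:\Xx_j\to\Xx_i,\qquad \mu_{ijk}=R_i\eps^jL_k:T_{ij}T_{jk}\to T_{ik}.
$$
An {\em algebra} $W$ of this context is a family of objects $W_i\in\Xx_i$ and morphisms $w_{ij}:T_{ij}W_j\to W_i$ such that
\begin{equation}\label{eq.alg}
w_{ii}\circ\eta^iW_i=1,\qquad w_{ij}\circ T_{ij}w_{jk}=w_{ik}\circ\mu_{ijk}W_k .
\end{equation}
A morphism $f:W\to W'$ is a family $f_i:W_i\to W'_i$ with $f_i\circ w_{ij}=w'_{ij}\circ T_{ij}f_j$. Algebras form the {\em Eilenberg-Moore category} $\Ee$, with forgetful functors $U_i:\Ee\to\Xx_i$. The {\em comparison functor} is
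$$
K:\Zz\to\Ee,\qquad KZ=(R_iZ,\,R_i\eps^jZ)_{i,j}.
$$
It satisfies $U_iK=R_i$. The family $(R_i)$ is {\em moritable} if $K$ is an equivalence.

\begin{lemma}\label{lem.free}
The functor $KL_i$ is left adjoint to $U_i$, with unit $\eta^i$ and counit $\zeta^iW=(w_{ki})_{k\in I}:KL_iW_i\to W$. The map $K:\Zz(L_iX,Z)\to\Ee(KL_iX,KZ)$ is bijective for all $X\in\Xx_i$ and $Z\in\Zz$.
\end{lemma}

\begin{proof}
The second equation in \eqref{eq.alg} makes $\zeta^iW$ a morphism of algebras. The triangular identities are the first equation in \eqref{eq.alg} and $\mu_{kii}\circ T_{ki}\eta^i=1$. The two adjunctions identify both hom-sets with $\Xx_i(X,R_iZ)$, compatibly with $K$.
\end{proof}

\subsection{Absolute diagrams}

\begin{definition}
A diagram $D:J\to\Zz$ is {\em $R$-absolute} if each $R_iD$ has an absolute colimit in $\Xx_i$. A colimit in $\Zz$ is {\em stable} if each $R_i$ preserves it.
\end{definition}

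Absoluteness is required in each $\Xx_i$ separately. This is weaker than absoluteness in $\prod_i\Xx_i$.

\begin{lemma}\label{lem.create}
The functor $\langle U_i\rangle:\Ee\to\prod_i\Xx_i$ reflects isomorphisms and creates limits. If $D:J\to\Ee$ is such that each $U_iD$ has an absolute colimit, then these colimit cocones lift uniquely to a cocone in $\Ee$, and the lift is a colimit.
\end{lemma}

\begin{proof}
The inverses of the components of a morphism of algebras again form a morphism. If $W_i=\lim U_iD$, the $w_{ij}$ are induced by the universal property of $W_i$, and all required identities can be checked after composing with the projections.

If $W_i$ is an absolute colimit of $U_iD$, then $T_{ij}W_j$ and $T_{ij}T_{jk}W_k$ are colimits of $T_{ij}U_jD$ and $T_{ij}T_{jk}U_kD$. Hence there are unique $w_{ij}$ making the coprojections morphisms, and \eqref{eq.alg} holds because it does so after composing with the coprojections. For the same reason, the family of maps induced by any other cocone in $\Ee$ is a morphism of algebras.
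\end{proof}

\begin{corollary}\label{cor.nec}
If $(R_i)$ is moritable, then $R$ reflects isomorphisms and every $R$-absolute diagram has a stable colimit.\qed
\end{corollary}

\section{The shapes of Beck-type theorems}\label{sec.shapes}

In this section we determine which shapes of diagrams are needed for a converse of Corollary~\ref{cor.nec}.

\subsection{Words and bar diagrams}
A {\em word} is a finite sequence of elements of $I$. A {\em map} of words $u\to v$ is an order-preserving function from the positions of $u$ to those of $v$ which preserves letters. Let $\Ww^+$ be the {\em opposite} of the category of words and maps, and let $\Ww$ be its full subcategory of nonempty words. The empty word is terminal in $\Ww^+$. When $I$ has one element, $\Ww$ is the opposite of the simplex category.

The {\em centipede} $C_I\subset\Ww$ consists of the words of length one and two, the identities, and the morphisms $jk\to j$ and $jk\to k$ opposite to the inclusions of the first and the second position. Its inclusion is final. Indeed, the objects of $v\downarrow C_I$ are the positions $p$ of $v$ and the pairs of positions $p\le p'$, and each pair is joined to both of its members.

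\begin{lemma}\label{lem.bar}
For each algebra $W$ there are a diagram $B_W:\Ww\to\Zz$, with
$$
B_W(i_0i_1\cdots i_n)=L_{i_0}T_{i_0i_1}\cdots T_{i_{n-1}i_n}W_{i_n},
$$
and a cocone $KB_W\to W$ which every $U_i$ sends to an absolute colimit. The restriction of $B_W$ to $C_I$ consists of the spans
\begin{equation}\label{eq.centipede}
\xymatrix{L_jW_j && L_jT_{jk}W_k\ar[ll]_-{L_jw_{jk}}\ar[rr]^-{\eps^jL_kW_k} && L_kW_k .}
\end{equation}
\end{lemma}

\begin{proof}
Let $G_i=KL_iU_i$ be the comonads on $\Ee$ given by Lemma~\ref{lem.free}. For $v=i_1\cdots i_n$ set $G_v=G_{i_1}\cdots G_{i_n}$. A map $u\to v$ amounts to a decomposition $u=i_1^{m_1}\cdots i_n^{m_n}$. It gives $G_v\to G_u$, the Godement product of the iterated comultiplications $G_{i_p}\to G_{i_p}^{m_p}$, with the counit used for $m_p=0$. By the comonad laws, $v\mapsto G_vW$ is a functor $\Ww^+\to\Ee$. Its value at the empty word is $W$, and its other values have the form $KL_iX$. By Lemma~\ref{lem.free} its restriction to $\Ww$ lifts to $\Zz$. This gives $B_W$, the cocone and \eqref{eq.centipede}.

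Absoluteness can be checked on the final subcategory $C_I$, where the image of the cocone under $U_i$ is given by the $w_{ij}$. Let $H$ be any functor on $\Xx_i$. A cocone under $HR_iB_W|_{C_I}$ is a family $c_j:HT_{ij}W_j\to Q$ with $c_j\circ HT_{ij}w_{jk}=c_k\circ H\mu_{ijk}W_k$. Put $c=c_i\circ H\eta^iW_i$. Then
$$
c\circ Hw_{ik}=c_i\circ HT_{ii}w_{ik}\circ H\eta^iT_{ik}W_k=c_k\circ H\mu_{iik}W_k\circ H\eta^iT_{ik}W_k=c_k .
$$
The factorisation $c$ is unique because $w_{ii}$ is a split epimorphism.
\end{proof}

\subsection{The adjunctions of words}\label{sec.words}
The following $I$-fold adjunction will serve as a test case. It is modelled on the free adjunction of Schanuel and Street \cite{SS}.

Let $\Xx_i$ be the subcategory of $\Ww^+$ whose objects are the words beginning with $i$ and whose morphisms are opposite to the maps that preserve the first position. Let $L_i:\Xx_i\to\Ww^+$ be the inclusion and let $R_iu=iu$. If $v$ begins with $i$, every map $u\to v$ extends uniquely to a map $iu\to v$ preserving the first position. Thus $L_i\dashv R_i$. The counit is opposite to the inclusion $u\to iu$, and the unit is opposite to the map $iv\to v$ that merges the first two positions. The algebra $Ku$ has components $iu$, and its structure morphisms are opposite to the maps $iu\to iju$ that skip the second position.

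\begin{lemma}\label{lem.words}
The comparison functor $K:\Ww^+\to\Ee$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $W$ be an algebra. Write $W_i=iu_i$ and let $a_{ij}:iu_i\to iju_j$ be the map opposite to $w_{ij}$. By the unit law, $a_{ii}$ sends $u_i$ identically onto the final segment $u_i$ of $iiu_i$. The second equation in \eqref{eq.alg} with $k=i$ then says that the composite
$$
\xymatrix{iu_i\ar[r]^-{a_{ij}} & iju_j\ar[r]^-{ia_{ji}} & ijiu_i}
$$
sends $u_i$ identically onto the final segment $u_i$. Since $ia_{ji}$ fixes the first two positions, $a_{ij}$ must send $u_i$ injectively into $u_j$. By symmetry the two words have equal length. Hence all $u_i$ are the same word $u$, each $a_{ij}$ skips the second position, and $W=Ku$.

A morphism $Ku\to Ku'$ is a family of maps $g_i:iu'\to iu$, preserving first positions, such that
$$
a_{ij}\circ g_i=ig_j\circ a'_{ij}:iu'\to iju .
$$
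Take a position $p$ of $u'$. The left side cannot send $p$ to the second position of $iju$, and the right side cannot send it to the first. Therefore $g_i(p)$ and $g_j(p)$ lie in $u$ and coincide. So there is a unique map $g:u'\to u$ with $g_i=ig$ for all $i$.
\end{proof}

Since the $L_i$ take values in $\Ww$, the adjunctions restrict to $\Ww$ and generate the same Morita context there.

\begin{proposition}\label{prop.test}
The restricted $I$-fold adjunction on $\Ww$ is not moritable, and its functor $R$ reflects isomorphisms. Every $R$-absolute diagram $D:J\to\Ww$ either has a stable colimit or is a final functor.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.words} the comparison functor is, up to isomorphism, the inclusion $\Ww\subset\Ww^+$. This gives the first sentence. By Corollary~\ref{cor.nec}, $D$ has a stable colimit $u$ in $\Ww^+$. If $u$ is nonempty, it is a stable colimit in $\Ww$.

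Suppose that $u$ is empty. Let $v$ be a nonempty word with first letter $i$. The functor $\Ww^+(v,-)\cong\Xx_i(v,R_i-)$ preserves the colimit of $D$, because its image under $R_i$ is absolute. Hence
$$
\pi_0(v\downarrow D)=\operatorname{colim}\Ww(v,D-)\cong\Ww^+(v,u)
$$
is a singleton. Thus $D$ is final.
\end{proof}

\subsection{Detection of moritability}

\begin{definition}
A class $\Phi$ of small categories {\em detects moritability} (for the set $I$) if an $I$-fold adjunction is moritable whenever $R$ reflects isomorphisms and every $R$-absolute diagram with shape in $\Phi$ has a stable colimit.
\end{definition}

\begin{theorem}\label{thm.shapes}
A class $\Phi$ detects moritability if and only if some $J\in\Phi$ admits a final functor $\phi:J\to\Ww$. Given such a functor, the following are equivalent for every $I$-fold adjunction:
\begin{enumerate}[(i)]
\item $(R_i)$ is moritable;
\item $R$ reflects isomorphisms and all $R$-absolute diagrams $J\to\Zz$ have stable colimits;
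\item $R$ reflects isomorphisms and $B_W\phi$ has a stable colimit for each $W\in\Ee$.
\end{enumerate}
\end{theorem}

\begin{proof}
If no member of $\Phi$ admits a final functor to $\Ww$, then Proposition~\ref{prop.test} shows that $\Phi$ does not detect moritability. It remains to prove the equivalences. The implication (i)$\Rightarrow$(ii) is Corollary~\ref{cor.nec}. By Lemma~\ref{lem.bar} and finality, $B_W\phi$ is $R$-absolute, so (ii)$\Rightarrow$(iii).

Assume (iii) and let $Z_W$ be the colimit of $B_W\phi$. The cocones $KB_W\phi\to W$ and $KB_W\phi\to KZ_W$ are both sent to absolute colimits by every $U_i$. By Lemma~\ref{lem.create} both are colimits, so they are related by an isomorphism $\theta:W\to KZ_W$. For $Z\in\Zz$, Lemma~\ref{lem.free} gives a bijection
$$
\Zz(Z_W,Z)\cong\lim\Zz(B_W\phi-,Z)\cong\lim\Ee(KB_W\phi-,KZ)\cong\Ee(W,KZ),
$$
which sends $g$ to $Kg\circ\theta$. Hence $K$ has a left adjoint with invertible unit. By a triangular identity $K$ inverts the counit. Since $R$ reflects isomorphisms, so does $K$, and the counit is invertible.
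\end{proof}

\begin{remark}
For $I=\{A,B\}$ the spans \eqref{eq.centipede} form the six-object diagram of \cite[Section~3.6]{BVV}. Its colimit $Z_W$ is stable when the induced maps $W_i\to R_iZ_W$ are invertible. As $w_{ii}$ is a split coequaliser, this is the condition called `converting colimits into coequalisers' there. Thus the theorem of \cite{BVV} is the equivalence (i)$\Leftrightarrow$(iii) for $J=C_{\{A,B\}}$.
\end{remark}

\begin{corollary}\label{cor.size}
Let $I$ have $n$ elements. If $J$ admits a final functor to $\Ww$, then $J$ has at least $n^2$ objects, and any set of arrows generating $J$ has at least $2n^2$ elements. Both bounds are attained by a single $J$. For $n\ge2$, the class consisting of the parallel pair, the span and all sifted categories does not detect moritability.
\end{corollary}

\begin{proof}
Let $\phi:J\to\Ww$ be final and fix a set of generators of $J$. Let $J_i$ be the full subcategory on those $x$ for which $\phi x$ is a power of $i$. For $i\ne j$, let $J_{ij}$ be the full subcategory on those $x$ with $\phi x=i^aj^b$, $a,b\ge1$. These $n^2$ subcategories are disjoint. An arrow starting in $J_i$ ends in $J_i$, and an arrow starting in $J_{ij}$ ends in $J_i$, $J_j$ or $J_{ij}$.

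The category $i\downarrow\phi$ is isomorphic to $J_i$, so $J_i$ is nonempty and connected. The category $ij\downarrow\phi$ is isomorphic to the full subcategory on $J_i\cup J_j\cup J_{ij}$. Since it is connected, there is a generator from $J_{ij}$ to $J_i$ and another from $J_{ij}$ to $J_j$.

Suppose that at most one generator starts in $J_i$. Then either $J_i$ has a terminal object $x$, or it has a single object $x$ and is generated by one endomorphism. Accordingly, $\pi_0(ii\downarrow\phi)$ is either the set of maps $\phi x\to ii$, or the quotient of this set by one self-map which fixes the two constant maps. In both cases the two constant maps lie in different components, contradicting finality. Thus each of the $n^2$ subcategories contains the sources of at least two generators. This proves both bounds.

To attain them, take the free category on the graph with vertices $jk$ $(j,k\in I)$ and edges $jk\to jj$, $jk\to kk$. Send these edges to the opposites of the maps that are constant at the first and at the second position of $jk$. The objects of $v\downarrow\phi$ are the pairs of positions $(p,p')$ with $p\le p'$, and $(p,p')$ is joined to $(p,p)$ and $(p',p')$. So $\phi$ is final.

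Finally, let $n\ge 2$. The parallel pair and the span have fewer than four objects. An object of $J_i$ and an object of $J_j$, $i\ne j$, have no arrows to a common object, so $J$ is not sifted.
\end{proof}

\section{Moritability as monadicity and gluing}\label{sec.gluing}

Corollary~\ref{cor.size} rules out a general reduction of moritability to coequalisers and pushouts. In this section we obtain such a reduction under a hypothesis on the base categories, and then show that this hypothesis is needed.

\subsection{Gluing data}
Let $\Pp$ be the poset of finite nonempty subsets of $I$, with an arrow $S\to S'$ when $S\supseteq S'$. The value of a diagram $Z^\bullet:\Pp\to\Zz$ at $S$ is written $Z^S$, and $Z^i=Z^{\{i\}}$.

\begin{definition}
A {\em gluing datum} is a diagram $Z^\bullet:\Pp\to\Zz$ such that $R_i$ inverts $Z^{S\cup\{i\}}\to Z^S$ for all $i$ and $S$. The family $(R_i)$ {\em has gluing} if every gluing datum has a stable colimit.
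\end{definition}

For $I=\{A,B\}$ a gluing datum is a span whose image under $R$ is, up to isomorphism, the solid part of
\begin{equation}\label{eq.square}
\xymatrix{(X',Y')\ar[r]^-{(1,b)}\ar[d]_{(a,1)} & (X',Y)\ar@{.>}[d]^{(a,1)}\\ (X,Y')\ar@{.>}[r]_-{(1,b)} & (X,Y).}
\end{equation}
Gluing asks for a pushout lying over the whole square.

\begin{lemma}\label{lem.datum}
Gluing data are $R$-absolute. A cocone under $R_iZ^\bullet$ is a colimit if and only if its component at $\{i\}$ is invertible. In particular, every moritable family has gluing.
\end{lemma}

\begin{proof}
Let $F$ be any functor on $\Pp$ that inverts all arrows $S\cup\{i\}\to S$. A morphism $c:F\{i\}\to Q$ extends to exactly one cocone, namely
$$
c_S=c\circ F(S\cup\{i\}\to\{i\})\circ F(S\cup\{i\}\to S)^{-1}.
$$
Apply this to $F=HR_iZ^\bullet$ for an arbitrary functor $H$, and use Corollary~\ref{cor.nec}.
\end{proof}

\subsection{The gluing theorem}
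From here until Theorem~\ref{thm.gluing} we assume that $\Zz$ and all $\Xx_i$ have finite limits, that $R$ reflects isomorphisms, that $(R_i)$ has gluing, and that the following condition holds.
\begin{itemize}
\item[(Q)] A parallel pair in $\Zz$ has a stable coequaliser whenever every $R_i$ sends it to a kernel pair.
\end{itemize}
Conditions of type (Q) go back to the monadicity criteria of Linton \cite{Linton} and Duskin \cite{Duskin}. By Lemma~\ref{lem.create}, $\Ee$ has finite limits and $K$ preserves them. As $K$ also reflects isomorphisms, it is faithful.

\begin{lemma}\label{lem.quot}
Let $p:KZ\to W$ be a morphism in $\Ee$ with a kernel pair of the form $(Kd_0,Kd_1)$. Then $(d_0,d_1)$ has a stable coequaliser $c:Z\to Z'$, and $p=p'\circ Kc$ for a unique $p':KZ'\to W$. If $p_i$ is a split epimorphism, then $p'_i$ is invertible.
\end{lemma}

\begin{proof}
First note that $T_{ij}$ preserves regular epimorphisms. If $e$ is one, then so is $L_je$. Hence $L_je$ is the coequaliser of its kernel pair, and this coequaliser is stable by (Q).

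Each $R_i$ sends $(d_0,d_1)$ to the kernel pair of $p_i$, so $c$ exists by (Q), and $p_i=p'_i\circ R_ic$ for a unique $p'_i$. Since $p$ and $Kc$ are morphisms of algebras, the equation
$$
p'_i\circ R_i\eps^jZ'=w_{ij}\circ T_{ij}p'_j
$$
holds after composing with $T_{ij}R_jc$. The latter is an epimorphism, so $p'$ is a morphism of algebras. If $p_i$ splits, then $p_i$ and $R_ic$ are coequalisers of the same pair.
\end{proof}

\begin{lemma}\label{lem.glue}
Let $Z^\bullet:\Pp\to\Zz$ be a diagram and $p^\bullet:KZ^\bullet\to W$ a cocone. Suppose that each $U_ip^i$ is invertible, and that each $KZ^S$ is the fibre product over $W$ of the $KZ^i$, $i\in S$. Then $Z^\bullet$ has a colimit $Z'$ which is preserved by $K$, and the induced morphism $KZ'\to W$ is invertible.
\end{lemma}

\begin{proof}
For $i\notin S$, the morphism $R_iZ^{S\cup\{i\}}\to R_iZ^S$ is a pullback of $U_ip^i$. So $Z^\bullet$ is a gluing datum and has a stable colimit $Z'$. By Lemma~\ref{lem.datum}, each $U_i$ sends both $KZ^\bullet\to KZ'$ and $p^\bullet$ to absolute colimits. By Lemma~\ref{lem.create} both cocones are colimits.
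\end{proof}

The key step is that all subalgebras of $KZ$ come from $\Zz$. This has to be proved before $K$ is known to be full.

\begin{proposition}\label{prop.sub}
Let $m:W\to KZ$ be a morphism in $\Ee$ all of whose components are monomorphisms. Then there are a morphism $n:Z'\to Z$ and an isomorphism $\theta:KZ'\to W$ with $Kn=m\circ\theta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.free}, $m\circ\zeta^iW=Kg^i$ for some $g^i:L_iW_i\to Z$. As $m$ is a monomorphism, the kernel pair of $\zeta^iW$ is the image under $K$ of the kernel pair of $g^i$. Let $c^i:L_iW_i\to Z^i$ be the coequaliser of the latter. Lemma~\ref{lem.quot} gives $p^i:KZ^i\to W$ with $p^i\circ Kc^i=\zeta^iW$. The $i$-th component of $\zeta^iW$ is the split epimorphism $w_{ii}$, so $U_ip^i$ is invertible. Write $g^i=n^i\circ c^i$. Since $Kc^i$ is componentwise epic, $Kn^i=m\circ p^i$.

Let $Z^S$ be the fibre product over $Z$ of the $n^i$, $i\in S$. Then $KZ^S$ is the fibre product over $KZ$ of the $m\circ p^i$. Because $m$ is a monomorphism, it is also the fibre product over $W$ of the $p^i$. Lemma~\ref{lem.glue} gives the colimit $Z'$ of $Z^\bullet$ and the isomorphism $\theta$. Let $n:Z'\to Z$ be induced by the $n^i$. Then $Kn$ and $m\circ\theta$ agree on the colimit cocone $KZ^\bullet\to KZ'$, hence are equal.
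\end{proof}

\begin{theorem}\label{thm.gluing}
Suppose that $\Zz$ and all $\Xx_i$ have finite limits and that {\rm (Q)} holds. Then $(R_i)$ is moritable if and only if $R$ reflects isomorphisms and $(R_i)$ has gluing.
\end{theorem}

\begin{proof}
Necessity follows from Corollary~\ref{cor.nec} and Lemma~\ref{lem.datum}. Conversely, assume the two conditions. We already know that $K$ is faithful.

Let $f:KZ_1\to KZ_2$. Apply Proposition~\ref{prop.sub} to its graph $(1,f):KZ_1\to K(Z_1\times Z_2)$. This gives $(n_1,n_2):Z'\to Z_1\times Z_2$ and an isomorphism $\theta$ with $Kn_1=\theta$ and $Kn_2=f\circ\theta$. Thus $n_1$ is invertible and $f=K(n_2\circ n_1^{-1})$. Hence $K$ is full.

Let $W$ be any algebra. The kernel pair of $\zeta^iW$ embeds componentwise in $K(L_iW_i\times L_iW_i)$. By Proposition~\ref{prop.sub} and fullness, it can be written as $(Kd_0,Kd_1)$. Lemma~\ref{lem.quot} gives $p^i:KZ^i\to W$ with $U_ip^i$ invertible. For $S\in\Pp$, the fibre product of the $p^i$, $i\in S$, embeds componentwise in $K\prod_{i\in S}Z^i$. So it lies in the essential image of $K$, again by Proposition~\ref{prop.sub}. As $K$ is fully faithful, the diagram of these fibre products lifts to $\Zz$. By Lemma~\ref{lem.glue}, $W$ lies in the essential image of $K$.
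\end{proof}

The standing assumptions are now dropped. The main result of this section is the following.

\begin{theorem}\label{thm.choice}
Suppose that each $\Xx_i$ has finite limits and coequalisers of kernel pairs, and that its regular epimorphisms split. Then $(R_i)$ is moritable if and only if
\begin{enumerate}[(a)]
\item $\Zz$ has finite limits, $R$ reflects isomorphisms, and every pair whose image under $R$ has a split coequaliser has a stable coequaliser;
\item $(R_i)$ has gluing.
\end{enumerate}
In particular, if $R$ has a left adjoint (for example, if $\Zz$ has $I$-indexed coproducts), then $(R_i)$ is moritable if and only if $R$ is monadic and $(R_i)$ has gluing.
\end{theorem}

\begin{proof}
Necessity follows from Lemmas~\ref{lem.create} and~\ref{lem.datum}. For sufficiency we check (Q). A kernel pair $(d_0,d_1)$ in $\Xx_i$ is the kernel pair of its coequaliser $q$. If $s$ is a section of $q$, there is $t$ with $d_0\circ t=1$ and $d_1\circ t=s\circ q$. So the coequaliser is split. Doing this for every $i$ gives a split coequaliser in $\prod_i\Xx_i$. Hence (a) implies (Q), and Theorem~\ref{thm.gluing} applies.

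If $R$ has a left adjoint, then (a) is equivalent to monadicity, by Beck's theorem and because monadic functors create limits. When coproducts exist, the left adjoint is $(X_i)\mapsto\coprod_iL_iX_i$.
\end{proof}

The hypothesis on $\Xx_i$ holds for sets, pointed sets, modules over a semisimple ring, and all products of such categories. Over other bases there is an analogue of the crude monadicity theorem.

\begin{corollary}\label{cor.crude}
Suppose that $\Zz$ and all $\Xx_i$ have finite limits, and that reflexive pairs in $\Zz$ have stable coequalisers. Then $(R_i)$ is moritable if and only if $R$ reflects isomorphisms and $(R_i)$ has gluing.
\end{corollary}

\begin{proof}
Only sufficiency needs proof, and it is enough to check (Q). Let each $R_i$ send $(d_0,d_1)$ to a kernel pair, and let $e$ be the equaliser of $d_0$ and $d_1$. The equaliser of a kernel pair is the diagonal, so every $R_i$ inverts $d_0\circ e=d_1\circ e$. Hence this morphism is invertible and the pair is reflexive.
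\end{proof}

\subsection{The splitting hypothesis is necessary}
Let $\Xx$ be a locally presentable category containing a coequaliser
$$
\xymatrix{N\ar@<.5ex>[r]^{d_0}\ar@<-.5ex>[r]_{d_1} & C\ar[r]^q & D}
$$
in which $q$ has no section. We construct a double adjunction on $\Xx$ and $\Set^3$ for which the criterion of Theorem~\ref{thm.choice} fails.

An object of $\Zz$ consists of an object $X\in\Xx$, a triple of sets $Y=(Y_0,Y_1,S)$, and functions
\begin{gather*}
e_0,e_1:Y_0\to Y_1,\qquad \pi:Y_0\to\Xx(C,X),\qquad \nu:Y_1\to\Xx(N,X),\\
t:\Xx(D,X)\to Y_0,\qquad \tau:\Xx(D,X)\to\Xx(D,X),\qquad m:\Xx(D,X)\times S\to S,
\end{gather*}
such that, for $k=0,1$ and all $y$, $f$, $s$,
\begin{equation}\label{eq.theory}
\begin{aligned}
\nu(e_ky)&=\pi(y)\circ d_k, &\qquad e_0tf&=e_1tf,\\
\pi(tf)&=\tau(f)\circ q, & m(\tau f,s)&=m(f,s).
\end{aligned}
\end{equation}
Morphisms are the morphisms of $\Xx\times\Set^3$ that commute with these functions. Let $R_A$ and $R_B$ send an object to $X$ and to $Y$. Note that $m$ is the only function with arguments from both $X$ and $Y$.

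\begin{lemma}\label{lem.monadic}
The category $\Zz$ is locally presentable, $R_A$ and $R_B$ have left adjoints, and $R=\langle R_A,R_B\rangle$ is monadic.
\end{lemma}

\begin{proof}
The domains and codomains of the structure functions are accessible functors $\Xx\times\Set^3\to\Set$. Thus $\Zz$ is obtained from $\Xx\times\Set^3$ by inserters and equifiers of accessible functors, and so it is accessible \cite[2.72, 2.76]{AR}. The functor $R$ creates $\lambda$-filtered colimits for any $\lambda$ such that $N$, $C$, $D$ are $\lambda$-presentable. It creates limits, because the codomains of the structure functions preserve them. A complete accessible category is locally presentable, and an accessible limit-preserving functor between such categories has a left adjoint \cite[2.47, 1.66]{AR}. This applies to $R_A$, $R_B$ and $R$.

Clearly $R$ reflects isomorphisms. A split coequaliser in $\Xx\times\Set^3$ is preserved by the domains of the structure functions and of the equations \eqref{eq.theory}. Hence it is created by $R$, exactly as in Lemma~\ref{lem.create}. Now apply Beck's theorem.
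\end{proof}

\begin{lemma}\label{lem.hasgluing}
The pair $(R_A,R_B)$ has gluing.
\end{lemma}

\begin{proof}
By transport of structure, a gluing datum is a span $E\leftarrow P\to F$ lying over the solid part of \eqref{eq.square}, with $E$ over $(X,Y')$, $P$ over $(X',Y')$ and $F$ over $(X',Y)$. Superscripts indicate the object to which a structure function belongs.

Let $f:D\to X$. The element $y=t^Ef\in Y'_0$ satisfies $e_0y=e_1y$, so $\pi^P(y)\circ d_0=\pi^P(y)\circ d_1$. Hence $\pi^P(y)=\bar f\circ q$ for a unique $\bar f:D\to X'$. As $q$ is epic, the third equation in \eqref{eq.theory} gives
\begin{equation}\label{eq.bar}
a\circ\bar f=\tau^Ef,\qquad \overline{a\circ f'}=\tau^Pf'=\tau^Ff'\quad\mbox{for all } f':D\to X'.
\end{equation}
Define a structure on $(X,Y)$ by
\begin{gather*}
e_k=e_k^F,\qquad \pi(y)=a\circ\pi^F(y),\qquad \nu(y)=a\circ\nu^F(y),\\
t=b\circ t^E,\qquad \tau=\tau^E,\qquad m(f,s)=m^F(\bar f,s).
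\end{gather*}
The dotted arrows in \eqref{eq.square} commute with $e_k,\pi,\nu,t,\tau$, directly from the definitions and the fact that the solid arrows do. They commute with $m$ because, by \eqref{eq.bar},
\begin{gather*}
m(a\circ f',s)=m^F(\tau^Ff',s)=m^F(f',s),\\
m(f,bs')=b\,m^P(\bar f,s')=b\,m^E(\tau^Ef,s')=b\,m^E(f,s').
\end{gather*}
The first equation in \eqref{eq.theory} is therefore inherited from $F$, and the second and third from $E$. The fourth holds since $m(\tau f,s)=m(a\circ\bar f,s)=m^F(\bar f,s)=m(f,s)$.

Morphisms from $E$ and $F$ to an object $Z''$ that agree on $P$ induce a unique $(g,h):(X,Y)\to RZ''$. It commutes with $e_k,\pi,\nu$ since the morphism from $F$ does, and with $t,\tau$ since the morphism from $E$ does. Finally,
$$
h\,m(f,s)=m''(g\circ a\circ\bar f,hs)=m''(\tau''(g\circ f),hs)=m''(g\circ f,hs).
$$
So we have constructed a pushout, and it is stable by Lemma~\ref{lem.datum}.
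\end{proof}

\begin{lemma}\label{lem.notfull}
The comparison functor $K$ is not full.
\end{lemma}

\begin{proof}
Let $\Ff$ be the set of endomorphisms of $D$ of the form $q\circ g$. By assumption $1_D\notin\Ff$. Define an object $Z$ by $X=D$, $Y_0=Y_1=\Ff\cup\{1_D\}$, $S=\{0,1\}$ and
\begin{gather*}
e_ky=y,\qquad \pi(y)=y\circ q,\qquad \nu(y)=y\circ q\circ d_0,\qquad m(f,s)=s,\\
tf=\tau f=\begin{cases}f&\mbox{if } f\in\Ff,\\ 1_D&\mbox{otherwise.}\end{cases}
\end{gather*}
Let $Z'$ be the same, except that $m'(f,s)=1-s$ for $f\notin\Ff$. Both satisfy \eqref{eq.theory}. The identity of $RZ=RZ'$ is not a morphism $Z\to Z'$, since $m$ and $m'$ differ at $1_D$. It therefore suffices to prove that $KZ=KZ'$.

For each $i\in\{A,B\}$ we exhibit morphisms $p:\tilde Z\to Z$ and $p':\tilde Z\to Z'$ such that $Rp=Rp'$ and $R_ip$ is a split epimorphism. Then, for $k\in\{A,B\}$, naturality gives
$$
R_k\eps^iZ\circ T_{ki}R_ip=R_kp\circ R_k\eps^i\tilde Z=R_k\eps^iZ'\circ T_{ki}R_ip ,
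$$
whence $R_k\eps^iZ=R_k\eps^iZ'$, as required.

For $i=A$, let $\tilde Z$ be obtained from $Z$ by replacing $S$ with $\emptyset$, and take the inclusions. For $i=B$, let $\tilde Z$ have
$$
X=C,\qquad Y_0=\Xx(D,C)\sqcup\{*\},\qquad Y_1=\Xx(D,C)\sqcup\{*_0,*_1\},\qquad S=\{0,1\},
$$
and put, for $g:D\to C$,
\begin{gather*}
e_kg=tg=\tau g=g,\qquad \pi(g)=g\circ q,\qquad \nu(g)=g\circ q\circ d_0,\qquad m(g,s)=s,\\
e_k*=*_k,\qquad \pi(*)=1_C,\qquad \nu(*_k)=d_k .
\end{gather*}
This satisfies \eqref{eq.theory}. Take $q$ on $C$ and the identity on $S$, send $g$ to $q\circ g$, and send $*,*_0,*_1$ to $1_D$. These maps commute with all structure functions of both $Z$ and $Z'$, since $q\circ d_0=q\circ d_1$ and $q\circ g\in\Ff$. They are surjective on $Y_0$, $Y_1$ and $S$, so $R_Bp$ splits.
\end{proof}

\begin{theorem}\label{thm.sharp}
For a locally presentable category $\Xx$ the following are equivalent:
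\begin{enumerate}[(i)]
\item every regular epimorphism in $\Xx$ splits;
\item every double adjunction on $\Xx$ and $\Set^3$ which has gluing, and for which $\langle R_A,R_B\rangle$ is monadic, is moritable;
\item statement {\rm (ii)} holds for double adjunctions with $\Zz$ locally presentable.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm.choice} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. If (i) fails, then Lemmas~\ref{lem.monadic}--\ref{lem.notfull} provide a counterexample to (iii).
\end{proof}

\section{Examples and applications}\label{sec.examples}

We first interpret gluing in universal algebra, and then show that the negative results above are already visible for sets with a finite group action.

\subsection{Many-sorted varieties}
Let $\Zz$ be a finitary variety with set of sorts $I$, and let $R_i:\Zz\to\Set$ pick out the $i$-th sort. Then $R$ is monadic. Call an operation or an equation {\em unmixed} if all of its variables have one and the same sort. The sort of its value is arbitrary.

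\begin{corollary}
The following are equivalent:
\begin{enumerate}[(i)]
\item $(R_i)$ is moritable;
\item $\Zz$ is equivalent over $\Set^I$ to a variety defined by unmixed operations and equations;
\item $(R_i)$ has gluing.
\end{enumerate}
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii). The functor $T_{ij}$ is finitary. So a map $T_{ij}W_j\to W_i$ amounts to a family of operations $W_j^n\to W_i$, one for each element of $T_{ij}\{1,\dots,n\}$, compatible with renaming of variables. These compatibilities and the laws \eqref{eq.alg} are unmixed equations.

(ii)$\Rightarrow$(iii). Given a gluing datum, Lemma~\ref{lem.datum} provides a colimit $c^S:RZ^S\to W$ in $\Set^I$ with $c^j$ bijective on sort $j$. Define each operation with variables of sort $j$ on $W$ by computing it in $Z^j$ and applying $c^j$; for a constant, choose any $j$. Elements of sort $j$ lift from $Z^S$ to $Z^{S\cup\{j\}}$, so every $c^S$ is a homomorphism. An equation with variables of sort $j$ holds in $W$ because it holds in $Z^j$. A map out of $W$ is a homomorphism as soon as its composites with all $c^j$ are, so $W$ is a stable colimit.

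(iii)$\Rightarrow$(i) is Theorem~\ref{thm.choice}.
\end{proof}

For example, consider the two-sorted variety of pairs consisting of a ring and a module over it. The gluing datum
$$
(\mathbb{Q},0)\longleftarrow(\mathbb{Z},0)\longrightarrow(\mathbb{Z},\mathbb{Z}/2)
$$
has pushout $(\mathbb{Q},0)$, which is not stable. Thus the pair of forgetful functors is not moritable, and gluing does not follow from monadicity.

\subsection{Two commuting involutions}\label{sec.inv}
Let $G$ and $H$ be groups of order two. Let $\Zz$ be the category of those $(G\times H)$-sets which are singletons whenever they contain both a $G$-fixed point and an $H$-fixed point. It is a quasivariety, hence locally finitely presentable. The restriction functors $R_A$ to $G$-sets and $R_B$ to $H$-sets reflect isomorphisms. Their left adjoints are $H\times-$ and $G\times-$, just as for the category of all $(G\times H)$-sets. So the two-point set with trivial action defines an algebra of the Morita context. This algebra does not come from $\Zz$, and $(R_A,R_B)$ is not moritable.

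Nevertheless, every $R$-absolute parallel pair, span or sifted diagram $D$ has a stable colimit. It suffices to show that its colimit $Q$ among all $(G\times H)$-sets lies in $\Zz$. Suppose that $Q$ has both kinds of fixed points. By absoluteness, some coprojection $Dx\to Q$ has a $G$-equivariant section and some $Dy\to Q$ has an $H$-equivariant one. So $Dx$ has a $G$-fixed point and $Dy$ has an $H$-fixed point.

If $x$ and $y$ have arrows to a common object $z$, then $Dz$ is a singleton mapping onto $Q$. Otherwise $x$ and $y$ are the two ends of a span. If $Dy$ has a $G$-fixed point, it is a singleton mapping onto $Q$. If not, there are no $G$-maps from $Dx$ or $Q$ to $Dy$ or to the apex of the span. Applying the functors represented by the $G$-sets $Dx$ and $Q$ to the absolute pushout then shows that $Dx\to Q$ is invertible. In every case $Q\in\Zz$.

Thus the last assertion of Corollary~\ref{cor.size}, for $n=2$, persists when all categories are required to be locally finitely presentable.

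\section{Remarks on dualisations and generalisations}

\subsection{Dualisations}
Passing to opposite categories gives results on families of left adjoints with a common domain, and so on the Morita-Takeuchi contexts of \cite[Section~6.1]{BVV}. Final functors become initial ones, and gluing becomes a condition on pullbacks. In the dual of Theorem~\ref{thm.choice}, regular monomorphisms are required to split.

\subsection{Further generalisations}
Street's theorem applies to lax functors on any small category, whereas only the indiscrete categories, which correspond to Morita contexts, are treated here. Theorem~\ref{thm.shapes} classifies the shapes that work for all $I$-fold adjunctions. We have not classified those that work for locally presentable categories alone; Section~\ref{sec.inv} shows only that coequalisers, pushouts and sifted colimits remain insufficient there.

\end{document}
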